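\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newenvironment{pr}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }{\hfill\qed\par\medskip}

\newcommand{\io}{\int_0^1}
\newcommand{\dx}{\partial_x}
\newcommand{\dxx}{\partial_{xx}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uU}{\underline{U}}
\newcommand{\uw}{\underline{w}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
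\allowdisplaybreaks

\title[Global existence and critical mass in 1D]{Global existence and the critical mass in the 1D fully parabolic quasilinear Keller--Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the 1D fully parabolic Keller--Segel system with an arbitrary smooth positive diffusion $D$ and a nonlinear sensitivity $S$. Under a non-oscillation condition, met by every $S$ which is convex or concave near infinity, we prove that all solutions are global if and only if
$\int_1^\infty\frac{1+s^2D(s)}{sS(s)}\,ds=\infty$.
Otherwise finite-time blowup occurs at every mass. Without that condition, we show that all solutions are bounded if and only if $\int_1^\infty \frac{sD(s)}{S(s)}\,ds=\infty$. When the first integral diverges and the second converges, there is an exact critical mass separating boundedness from infinite-time blowup, and we give a min-max formula for it.
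\end{abstract}

\maketitle

\section{Introduction}
In chemotaxis models, aggregation results from a competition between the diffusion of cells and their drift towards a signal which they produce. For the quasilinear Keller--Segel system in dimensions $n\ge2$, boundedness is decided by whether the ratio of sensitivity to diffusion grows slower or faster than $u^{2/n}$, see \cite{TW,Wi10}. In the second case there are unbounded solutions of every mass, so a critical mass can be found only at the borderline growth. We shall see that in one dimension the critical mass lies elsewhere.

We study the problem
\begin{equation}\label{P}
\begin{cases}
u_t=\dx\left(D(u)\dx u-S(u)\dx v\right)&\text{in }(0,T)\times(0,1),\\
v_t=\dxx v-v+u&\text{in }(0,T)\times(0,1),\\
\dx u=\dx v=0&\text{on }(0,T)\times\{0,1\},\\
u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0&\text{in }(0,1).
\end{cases}
\end{equation}
Throughout the paper,
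\[
D,S\in C^\infty([0,\infty)),\quad D>0\text{ on }[0,\infty),\quad S(0)=0,\quad S>0\text{ on }(0,\infty).
\]
By initial data we always mean nonnegative $u_0,v_0\in W^{1,\infty}(0,1)$ with mass $M:=\io u_0\,dx>0$. The model case is
\begin{equation}\label{proto}
D(u)=(1+u)^{-p},\qquad S(u)=u(1+u)^{-q},\qquad p,q\in\R,
\end{equation}
where the borderline growth corresponds to $p-q=1$.

For $(p,q)=(1,0)$, Cie\'slak and Fujie \cite{CF} proved global existence for every mass, and boundedness followed in \cite{BCFS}. By means of a nonlinear Fisher information, Cie\'slak, Fujie and Hosono \cite[Theorem 5.1]{CFH} obtained global existence for $(p,q)=(2,1)$. They left open whether a critical mass appears for other $(p,q)$. Cao and Fuest \cite{CaFu} then proved boundedness on the half-line $p-q=1$, $q\ge1$, and for small mass on the rest of this line. They also observed that the method of Winkler \cite{Wi19} gives global existence whenever $S$ is bounded and $D$ decays at most algebraically. As for blowup, let $S(u)=u$ and let $D$ be integrable. Unbounded solutions of any mass are the subject of \cite{Ci}. Finite-time blowup was found in \cite{CL10} for large mass and a small coefficient in front of $v_t$. For a parabolic-elliptic simplification with $S(u)=u$, the decisive role of the integrability of $D$ was shown in \cite{CL11}.

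In this paper we determine exactly how far the global existence theorem of \cite{CFH} extends. The answer involves two integrals,
\[
I_1:=\int_1^\infty\frac{sD(s)}{S(s)}\,ds,\qquad I_2:=\int_1^\infty\frac{ds}{sS(s)}.
\]
For every $D$, and every $S$ satisfying the non-oscillation condition \eqref{R} below, the following holds.
\begin{itemize}
\item If $I_1=\infty$, all solutions are global and bounded.
\item If $I_1<\infty=I_2$, all solutions are global and there is a critical mass $M_c\in(0,\infty)$. Solutions with $M<M_c$ are bounded, and infinite-time blowup occurs at every $M>M_c$.
\item If $I_1+I_2<\infty$, finite-time blowup occurs at every mass.
\end{itemize}
For \eqref{proto} the second case is the sector $p-q>1$, $q\ge1$, whose vertex is the pair $(2,1)$ of \cite{CFH}. Thus the 1D system does have a critical mass, and has it for an open set of exponents. We do not decide whether unbounded solutions exist at $M=M_c$.

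Section \ref{sec2} contains level set estimates, which settle the first case. In Section \ref{sec3} we identify $M_c$. Neither section requires \eqref{R}. Our main result, the criterion for global existence, is Theorem \ref{MT} in Section \ref{sec4}, where we also show that it fails if \eqref{R} is omitted.

\section{Level set estimates and boundedness}\label{sec2}
This section provides a priori bounds which need no growth or convexity assumptions on $D$ and $S$.

We use the standard local theory, see \cite[Section 14]{Am} and also \cite{CaFu,TW}. Problem \eqref{P} has a unique maximal classical solution $(u,v)\in C([0,\Tm);H^1(0,1))^2$. It is smooth and positive for $t>0$, the mass of $u$ is conserved, and $u$ is unbounded if $\Tm<\infty$. We extend $u,v$ evenly and $2$-periodically in $x$, so that they solve the system on $\T:=\R/2\mathbb Z$. If the extended data are smooth, the solution is smooth up to $t=0$.

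\begin{theorem}\label{thm;bdd}
If $I_1=\infty$, then every solution of \eqref{P} is global and bounded.
\end{theorem}

Mass conservation alone does not bound $\dx v$, but it bounds its mean oscillation. This will be enough.

\begin{lem}\label{lem;v}
There is $K\ge5$, depending only on upper bounds for $M$ and $\|v_0\|_{W^{1,\infty}}$, such that for $0<t<\Tm$:
\begin{enumerate}
\item[(i)] $0\le v\le K$;
\item[(ii)] $\inf_{c\in\R}\|\dx v(t)-c\|_{L^2(I)}\le K|I|^{1/2}$ for every interval $I$ with $|I|\le2$;
\item[(iii)] if $b\ge3$ and $u\le b$ on $[0,t]\times\T$, then $|\dx v(t)|\le K\log b$, and $|\dx v(t,x)-\dx v(t,y)|\le K$ whenever $|x-y|\le1/b$.
\end{enumerate}
\end{lem}
\begin{pr}{Lemma \ref{lem;v}}
Let $\Gamma_s$ be the heat kernel on $\R$. Then
\[
v(t)=e^{-t}\Gamma_t*v_0+\int_0^tg_s\,ds,\qquad g_s:=e^{-s}\Gamma_s*u(t-s).
\]
The first term is bounded in $W^{1,\infty}$. For $i=0,1,2$ we have
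\[
\|\dx^ig_s\|_{L^\infty}\le Ce^{-s/2}s^{-i/2}\min\{Ms^{-1/2},\|u(t-s)\|_{L^\infty}\},
\]
and $\|\dx g_s\|_{L^2(\T)}\le CMs^{-3/4}$. The case $i=0$ gives (i). For $0<r\le2$, split $\int_0^t\dx g_s\,ds$ at $s=r^2$. The part $s>r^2$ has Lipschitz constant at most $CM/r$ and is bounded by $CM(1+|\log r|)$. The part $s<r^2$ has $L^2(\T)$ norm at most $CMr^{1/2}$, and it is bounded by $Cbr$ if $u\le b$. Taking $r=|I|$ gives (ii), and $r=1/b$ gives (iii).
\end{pr}

We set $k_0:=\|u_0\|_{L^\infty}+1$ and
\begin{gather*}
h(s):=\int_1^s\frac{D(\sigma)}{S(\sigma)}\,d\sigma,\qquad d(k):=\min\big\{1,\,k(h(4k)-h(2k))\big\},\\
W(t,k):=\int_\T(u(t,x)-k)_+\,dx,\qquad \mu(t,k):=|\{x\in\T:u(t,x)>k\}|.
\end{gather*}

\begin{lem}\label{lem;level}
Let $M\le a<c$ and $Y(t):=\int_a^c\frac{D(k)}{S(k)^2}W(t,k)\,dk$. Then $Y'\le K^2$ on $(0,\Tm)$. Moreover, if $Y'(t)\ge0$ and $\max u(t)\ge c$, then
\[
h(c)-h(a)\le K\mu(t,a).
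\]
\end{lem}
\begin{pr}{Lemma \ref{lem;level}}
We have $Y=\int_\T\Phi(u)\,dx$ with $\Phi''=DS^{-2}\mathbf 1_{(a,c)}$. Hence, with $\zeta:=h(\min\{\max\{u,a\},c\})-h(a)$,
\[
Y'=-\int_\T|\dx\zeta|^2dx+\int_\T\dx\zeta\,\dx v\,dx.
\]
Since $a\ge M$, the components $I$ of $\{u>a\}$ are arcs at whose ends $\zeta$ vanishes. So $\int_I\dx\zeta\,dx=0$, and on each $I$ we may subtract any constant from $\dx v$. Lemma \ref{lem;v}(ii) and the Cauchy--Schwarz inequality give
\[
Y'\le-\|\dx\zeta\|_{L^2(\T)}^2+K\mu(t,a)^{1/2}\|\dx\zeta\|_{L^2(\T)}\le K^2.
\]
If $Y'\ge0$, then $\max\zeta\le\mu(t,a)^{1/2}\|\dx\zeta\|_{L^2(\T)}\le K\mu(t,a)$.
\end{pr}

The next lemma uses Kruzhkov's doubling of the space variable \cite{Kr}; compare also the modulus of continuity method of \cite{KNV}. For \eqref{proto} with $p-q=1$, a related smallness criterion is proved differently in \cite{CaFu}.

\begin{lem}\label{lem;eps}
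Let $k\ge k_0$ and $T\le\Tm$. If $W(t,k)\le d(k)/K$ for all $t<T$, then $u\le4k$ on $[0,T)\times\T$.
\end{lem}
\begin{pr}{Lemma \ref{lem;eps}}
By continuity it suffices to prove the bound on every interval $[0,t^*]\subset[0,T)$ on which $u\le5k$. Put $r_0:=d(k)/(Kk)\le1/(5k)$ and define $\theta$ on $[0,r_0]$ by
\[
\theta(0)=0,\qquad h(\theta'(r))=h(4k)-Kr.
\]
Then $2k\le\theta'\le4k$ and $D(\theta')\theta''=-KS(\theta')$. Consider
\[
Z(t,x,y):=\int_x^yu(t,\xi)\,d\xi-\theta(y-x),\qquad 0\le t\le t^*,\quad 0\le y-x\le r_0.
\]
Clearly $Z\le0$ if $t=0$ or $y=x$. If $y-x=r_0$, then $Z\le kr_0+W(t,k)-2kr_0\le0$. At a positive maximum of $Z$ we would therefore have
\[
u(t,x)=u(t,y)=\theta',\qquad \dx u(t,y)\le\theta'',\qquad-\dx u(t,x)\le\theta''.
\]
Lemma \ref{lem;v}(iii) would then give
\[
0\le Z_t=D(\theta')[\dx u]_x^y-S(\theta')[\dx v]_x^y\le-2KS(\theta')+KS(\theta')<0.
\]
Thus $Z\le0$. Dividing by $y-x\to0$ we get $u\le\theta'(0)=4k$.
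\end{pr}

\begin{cor}\label{cor;time}
For $k\ge k_0$ let
\[
\tau(k):=K^{-3}d(2k)\int_k^{2k}\frac{D(s)}{S(s)^2}\,ds.
\]
Then $\Tm>\tau(k)$ and $u\le8k$ on $[0,\tau(k)]\times\T$.
\end{cor}
\begin{pr}{Corollary \ref{cor;time}}
Lemma \ref{lem;level} with $(a,c)=(k,2k)$ gives $Y(t)\le K^2t$. So $W(t,2k)\le d(2k)/K$ for $t<\min\{\tau(k),\Tm\}$, and Lemma \ref{lem;eps} applies at the level $2k$.
\end{pr}

\begin{pr}{Theorem \ref{thm;bdd}}
Let $\omega(k):=\sup_{t<\Tm}W(t,k)\le2M$. We claim that
\begin{equation}\label{rec}
\omega(4k)\le\max\Big\{\frac23\omega(k),\ \omega(k)-\frac{d(k)}K\Big\},\qquad k\ge k_0.
\end{equation}
Take $(a,c)=(2k,4k)$ in Lemma \ref{lem;level}. Fix $t$ with $W(t,4k)>0$, and let $t_1$ maximize $Y$ on $[0,t]$. Then $t_1>0$ and $Y'(t_1)\ge0$. Since $W$ is nonincreasing in $k$, the inequality $Y(t)\le Y(t_1)$ implies $W(t,4k)\le W(t_1,2k)$. If $u(t_1)\le4k$, then $(u-2k)_+\le\frac23(u-k)_+$ at time $t_1$. Otherwise Lemma \ref{lem;level} yields
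\[
W(t_1,k)-W(t_1,2k)\ge k\mu(t_1,2k)\ge d(k)/K.
\]
This proves \eqref{rec}.

Suppose that $u$ is unbounded. By Lemma \ref{lem;eps}, $\omega(k)>d(k)/K$ for all $k\ge k_0$, and \eqref{rec} gives $d(k)\le3K(\omega(k)-\omega(4k))$. Hence $\sum_id(2^ik_0)<\infty$. As $\int_{2k}^{4k}sD/S\,ds\le4d(k)$ whenever $d(k)<1$, we get $I_1<\infty$, a contradiction.
\end{pr}

\section{The critical mass}\label{sec3}
In this section we assume $I_1<\infty$. For $s>0$ we may then define
\[
H(s):=\int_s^\infty\frac{D}{S}\,d\sigma,\quad G(s):=\int_s^\infty H\,d\sigma,\quad \Pi(s):=G(s)+sH(s)=\int_s^\infty\frac{\sigma D}{S}\,d\sigma.
\]
Since $S(0)=0<D(0)$, the function $H$ is a decreasing bijection of $(0,\infty)$. Let $f:=H^{-1}$ and
\[
Q(r):=\inf_{s>0}\,(G(s)+rs),\qquad r\ge0.
\]
For $r>0$ the infimum is attained at $s=f(r)$. So $Q$ is continuous, increasing and concave, with $Q(0)=0$ and $Q'=f$. Write $\bar w:=\io w\,dx$ and
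\begin{gather*}
\mathcal A:=\{w\in W^{2,1}(0,1):\ w(0)=w'(1)=0,\ w>0\text{ on }(0,1]\},\\
\mathcal M[w]:=-w''+w-\bar w+f(w).
\end{gather*}
The critical mass, which depends only on the ratio $D/S$, is
\begin{equation}\label{Mc}
M_c:=\inf_{w\in\mathcal A}\ \esssup_{(0,1)}\mathcal M[w].
\end{equation}

\begin{theorem}\label{thm;mass}
Let $I_1<\infty$. Then $0<M_c<\infty$, and:
\begin{enumerate}
\item[(i)] every global solution of \eqref{P} with $M<M_c$ is bounded;
\item[(ii)] for every $M>M_c$ there are initial data of mass $M$ for which $u$ is unbounded on $(0,\Tm)\times(0,1)$.
\end{enumerate}
\end{theorem}

\begin{rem}
In particular, the condition in Theorem \ref{thm;bdd} is also necessary. The equation $\mathcal M[w]=M$ with $w\in\mathcal A$ describes singular steady states of mass $M$, namely $u=f(w)+w'(0)\delta_0$, $v=M+\bar w-w$.
\end{rem}

We shall use the classical Lyapunov functional and its dissipation,
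\begin{align*}
\mathcal L(u,v)&:=\io(G(u)-uv)\,dx+\frac12\|v\|_{H^1(0,1)}^2,\\
\mathcal D(t)&:=\io|v_t|^2dx+\io\frac{j^2}{S(u)}\,dx,
\end{align*}
where $j:=D(u)\dx u-S(u)\dx v=-S(u)\dx(H(u)+v)$. Integration by parts, $G\ge0$ and $\|v\|_{L^\infty}^2\le2\|v\|_{H^1}^2$ give
\begin{equation}\label{Lyap}
\frac d{dt}\mathcal L(u,v)=-\mathcal D,\qquad \mathcal L\ge-M^2.
\end{equation}

Let $\phi(x):=1-\cosh(1-x)/\cosh1$. It satisfies $-\phi''+\phi=1$, $\phi(0)=\phi'(1)=0$ and $\phi(1)x\le\phi(x)\le\frac12$.

\begin{lem}\label{lem;Mc}
If $w\in\mathcal A$ and $\mathcal M[w]\le m$ a.e., then $w'(0)+\io f(w)\,dx\le m$ and $w\le m$. Moreover, $0<M_c<\infty$.
\end{lem}
\begin{pr}{Lemma \ref{lem;Mc}}
The first inequality follows by integration. The maximum principle gives $w\le(m+\bar w)\phi\le(m+\bar w)/2$, whence $w\le m$. Consequently $f(m)\le m$, and so $M_c>0$ because $f(0+)=\infty$.

Next, define $w$ on $[0,\frac12]$ by $w'=\sqrt{1+2Q(w)}$, $w(0)=0$, so that $w''=f(w)$ there. Extend it smoothly and positively to $(0,1]$ with $w'(1)=0$. Then $w\in\mathcal A$ and $\mathcal M[w]$ is bounded, so $M_c<\infty$.
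\end{pr}

\subsection{Boundedness below the critical mass}
We first describe limits of a global solution, allowing them to be singular.

\begin{lem}\label{lem;limit}
Let $(u,v)$ be global, $t_n\to\infty$ and $\mathcal D(t_n)\to0$. Then, along a subsequence,
\[
H(u(t_n))\to w,\qquad v(t_n)\to M+\bar w-w\qquad\text{uniformly on }\T.
\]
The limit is positive a.e., $f(w)\in L^1(\T)$, and $\mathcal M[w]=M$ holds classically on $\{w>0\}$.
\end{lem}
\begin{pr}{Lemma \ref{lem;limit}}
The second equation of \eqref{P} shows that
\begin{equation}\label{vx}
\|\dx v\|_{L^\infty}\le\io|v_t|\,dx+\io v\,dx+M.
\end{equation}
So $v_n:=v(t_n)$ satisfies $|v_n'|\le C$, and a subsequence converges uniformly. Let $w_n:=H(u(t_n))$, and note that $\min w_n\le H(M)$. Fix $0<a<H(M)$, put $b:=H(M)+C+1$, and let $A_n:=\{x\in(0,1):a<w_n<b\}$. On $A_n$ the function $S(u(t_n))$ is bounded below by a positive constant. Hence
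\[
\int_{A_n}|w_n'+v_n'|\,dx\to0.
\]
In particular $\int_{A_n}|w_n'|\,dx\le C+o(1)$, which forces $w_n<b$ for large $n$. The set $\{w_n\le a\}\cap(0,1)$ has measure at most $M/f(a)$. Therefore
\[
\osc(w_n+v_n)\le a+\osc(\max\{w_n,a\}+v_n)\le a+\frac{CM}{f(a)}+o(1).
\]
Letting $a\to0$, we see that a subsequence of $w_n+v_n$ converges uniformly to a constant. So $w_n\to w$ uniformly, and the constant is $M+\bar w$ since $\bar v_n\to M$. By Fatou's lemma, $w>0$ a.e.\ and $f(w)\in L^1$. On $\{w>0\}$ we have $u(t_n)\to f(w)$ locally uniformly, and we pass to the limit in the equation for $v$.
\end{pr}

\begin{pr}{Theorem \ref{thm;mass}(i)}
Let $(u,v)$ be global and unbounded. We show that $M\ge M_c$.

First, there are $t_n\to\infty$ with $\mathcal D(t_n)\to0$ and $\|u(t_n)\|_{L^\infty}\to\infty$. If not, then for some $\eps>0$ the norm $\|u(t)\|_{L^\infty}$ is bounded on the set of large $t$ with $\mathcal D(t)\le\eps$. So is $\|v(t)\|_{W^{1,\infty}}$, by \eqref{vx}. Restarting at such times, Corollary \ref{cor;time} bounds $u$ uniformly on $[t,t+\tau]$ with a fixed $\tau>0$. By \eqref{Lyap}, every sufficiently late interval of length $\tau$ contains such a time. Thus $u$ would be bounded.

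Lemma \ref{lem;limit} now gives a limit $w$ with $\min w=0$. Since $w>0$ a.e., there is a component $(\alpha,\alpha+2L)$ of $\{w>0\}$, $L\le1$, on which the mean of $w$ is at least $\bar w$. There $w$ solves the autonomous equation $w''=w+f(w)-M-\bar w$, so it is symmetric about each of its critical points. As $w$ vanishes at both ends, the only critical point is the maximum point $\alpha+L$. Define
\[
z(x):=w(\alpha+\min\{x,L\}),\qquad 0\le x\le1.
\]
Then $z\in\mathcal A$ and $\bar z\ge\bar w$. Since $w''(\alpha+L)\le0$, we have $-z''+z+f(z)\le M+\bar w$ a.e.\ on $(0,1)$. Hence $\mathcal M[z]\le M$, and $M_c\le M$.
\end{pr}

\subsection{Unbounded solutions above the critical mass}
The usual way to produce unbounded solutions is to start below the energy of all regular steady states \cite{HW,Wi10}. Here $\mathcal L$ is bounded below, and we use a local minimum instead. As in \cite{BN}, it is found by minimizing above a strict subsolution.

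Fix $M>M_c$ and $\uw\in\mathcal A$ with $\mathcal M[\uw]\le M_0<M$. Let
\begin{gather*}
\mathcal X:=\{w\in H^1(0,1):w\ge0,\ w(0)=0\},\\
\mathcal J(w):=\io\Big(\frac12|w'|^2+\frac12(w-\bar w)^2+Q(w)-Mw\Big)dx.
\end{gather*}
If $\io u\,dx=M$ and $w=\max v-v$, a direct computation gives
\begin{equation}\label{LJ}
\mathcal L(u,v)+\frac{M^2}2=\mathcal J(w)+\frac{(\bar v-M)^2}2+\io\big(G(u)+uw-Q(w)\big)dx\ge\mathcal J(w).
\end{equation}
The functional $\mathcal J$ is coercive and weakly lower semicontinuous on $\mathcal X$. So it attains its minimum $E$ on $\{w\in\mathcal X:w\ge\uw\}$, and the set $\mathcal K$ of minimizers is compact in $C([0,1])$. Put $c_0:=(M-M_0)\phi(1)$.

\begin{lem}\label{lem;min}
Every $w\in\mathcal K$ belongs to $\mathcal A$ and satisfies
\[
\mathcal M[w]=M,\quad \uw+c_0x\le w\le M,\quad 0\le w'\le3M,\quad \io f(w)\,dx\le M.
\]
\end{lem}
\begin{pr}{Lemma \ref{lem;min}}
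We have $f(w)\le f(\uw)\in L^1$. For $\varphi\in\mathcal X$, minimality gives
\[
\io\big(w'\varphi'+(w-\bar w+f(w)-M)\varphi\big)dx\ge0.
\]
Subtract the inequality $\mathcal M[\uw]\le M_0$ tested with $\varphi$. For $\zeta:=w-\uw\ge0$ we find
\[
\io(\zeta'\varphi'+\zeta\varphi)\,dx\ge\io\big(M-M_0+\bar\zeta+f(\uw)-f(w)\big)\varphi\,dx\ge(M-M_0)\io\varphi\,dx.
\]
By the weak maximum principle, $\zeta\ge(M-M_0)\phi\ge c_0x$. So small variations in any Lipschitz direction vanishing at $0$ are admissible. This yields $w\in\mathcal A$ and $\mathcal M[w]=M$. Lemma \ref{lem;Mc} gives $w\le M$ and $\io f(w)\,dx\le M$, hence $|w'|\le\io|w''|\,dx\le3M$. Finally, reflect $w$ about $x=1$. By the symmetry argument used above, it has no critical point in $(0,1)$, so $w'\ge0$.
\end{pr}

Put $c_1:=3M+c_0$ and $\eps_\delta:=Q(c_1\delta)+\frac12c_1^2\delta^2+(M+c_1)c_1\delta$. Fix $\delta\in(0,1)$ so small that
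\begin{equation}\label{delta}
2\sqrt{\eps_\delta}+\osc_{[0,\delta]}\uw'<\frac{c_0}2.
\end{equation}
With distances taken in the uniform norm, let
\[
\mathcal N:=\{w\in\mathcal X:\ w\text{ is nondecreasing},\ \dist(w,\mathcal K)\le c_0\delta/2\}.
\]
By Lemma \ref{lem;min}, each $w\in\mathcal N$ satisfies $\bar w\le c_1$, $w\ge\uw$ on $[\delta,1]$, and
\begin{equation}\label{slope}
\frac{\uw(\delta)}\delta+\frac{c_0}2\le\frac{w(\delta)}\delta\le c_1.
\end{equation}

\begin{lem}\label{lem;well}
There is $E'>E$ such that $\mathcal J(w)\ge E'$ for all $w\in\mathcal N$ with $\dist(w,\mathcal K)=c_0\delta/2$.
\end{lem}
\begin{pr}{Lemma \ref{lem;well}}
By coercivity, lower semicontinuity and the compact embedding $H^1(0,1)\subset C([0,1])$, it suffices to show that $w\in\mathcal N$ and $\mathcal J(w)\le E$ imply $w\in\mathcal K$.

Let $a:=w(\delta)/\delta$ and $F(s):=\frac12s^2+Q(s)-(M+\bar w)s$. Then $|F|\le\eps_\delta$ on $[0,w(\delta)]$, and $a^2>4\eps_\delta$. By the intermediate value theorem there is $\beta$ with $|\beta-a^2|\le2\eps_\delta$ such that $\psi:=\sqrt{2F+\beta}$ satisfies $\int_0^{w(\delta)}ds/\psi(s)=\delta$. Define $z\in\mathcal X$ by
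\[
\int_0^{z(x)}\frac{ds}{\psi(s)}=x\quad\text{on }[0,\delta],\qquad z=w\quad\text{on }[\delta,1].
\]
On $[0,\delta]$ we have $z'=\psi(z)\ge a-2\sqrt{\eps_\delta}\ge\uw'$ by \eqref{delta} and \eqref{slope}. So $z\ge\uw$ on $[0,1]$, and $\mathcal J(z)\ge E$. On the other hand, $\int_0^\delta\psi(w)w'dx=\int_0^\delta\psi(z)z'dx$ gives
\[
\mathcal J(w)-\mathcal J(z)=\frac12\int_0^\delta|w'-\psi(w)|^2dx+\frac12(\bar w-\bar z)^2.
\]
Hence $w'=\psi(w)$ a.e.\ on $(0,\delta)$, and $w=z\in\mathcal K$.
\end{pr}

\begin{pr}{Theorem \ref{thm;mass}(ii)}
Take $w_0\in\mathcal K$ and set
\[
v_0:=M+\bar w_0-w_0,\qquad u_0:=\min\{f(w_0),n\}+b_n.
\]
Here $b_n\ge0$ is smooth, supported in $[0,1/n]$, and such that $u_0$ has mass $M$. These are admissible data by Lemma \ref{lem;min}. By \eqref{LJ}, for large $n$,
\[
\mathcal L(u_0,v_0)+M^2/2\le E+G(n)+Mw_0(1/n)<E'.
\]
Fix such an $n$. Let $z^*(t)$ be the nondecreasing rearrangement of $z(t):=\max v(t)-v(t)$ on $[0,1]$. Monotone rearrangement is a contraction in the uniform norm and does not increase the Dirichlet integral, see \cite{Ka}. So $z^*(t)\in\mathcal X$ is a continuous path in $C([0,1])$ starting at $w_0$, and $\mathcal J(z^*(t))\le\mathcal J(z(t))<E'$ by \eqref{Lyap} and \eqref{LJ}. Lemma \ref{lem;well} shows that $z^*(t)\in\mathcal N$ for all $t<\Tm$.

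Suppose that $u$ is bounded. Then it is global, and \eqref{Lyap} and Lemma \ref{lem;limit} give a limit $w$ with $\theta:=\min w>0$. We have $z(t_n)\to z_\infty:=w-\theta$ and $v(t_n)\to v_\infty\ge0$. The equation $\mathcal M[w]=M$ implies that $\frac12|w'|^2-\frac12v_\infty^2-Q(w)$ is constant. Evaluating it where $w$ is minimal, and thus $v_\infty$ maximal, we get
\[
\tfrac12|z_\infty'|^2\le Q(z_\infty+\theta)-Q(\theta)\le Q(z_\infty).
\]
By \eqref{slope}, $s:=z_\infty^*(\delta)$ lies in $[c_0\delta/2,c_1\delta]$. The function $z_\infty$ passes from $0$ to $s$ within the set $\{z_\infty<s\}\cap(0,1)$, whose measure is at most $\delta$. So $s\le\delta\sqrt{2Q(s)}$. This gives $c_0/2\le\sqrt{2\eps_\delta}$, contrary to \eqref{delta}.
\end{pr}

\section{A necessary and sufficient condition for global existence}\label{sec4}
It remains to decide whether solutions can become unbounded in finite time. Here we use the following condition:
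\begin{equation}\label{R}
\begin{gathered}
\text{either }S(s)/s\to\infty\text{ as }s\to\infty,\\
\text{or $S'$ is bounded and $S$ is monotone for large $s$.}
\end{gathered}
\end{equation}
It holds whenever $S$ is convex or concave for large $s$, and it does not involve $D$.

\begin{theorem}\label{MT}
Assume \eqref{R}. Then \eqref{P} has a global classical solution for all initial data if and only if
\begin{equation}\label{crit}
I_1+I_2=\int_1^\infty\frac{1+s^2D(s)}{sS(s)}\,ds=\infty.
\end{equation}
If \eqref{crit} fails, then for every $M>0$ there are initial data of mass $M$ with $\Tm<\infty$.
\end{theorem}

For \eqref{proto}, condition \eqref{R} holds, $I_1=\infty$ means $p-q\le1$, and $I_2=\infty$ means $q\ge1$. Theorems \ref{thm;bdd}, \ref{thm;mass} and \ref{MT} therefore give the following.

\begin{cor}
Let $D$ and $S$ be given by \eqref{proto}.
\begin{enumerate}
\item[(i)] If $p-q\le1$, all solutions are global and bounded.
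\item[(ii)] If $p-q>1$ and $q\ge1$, all solutions are global. Those with $M<M_c$ are bounded, and for every $M>M_c$ some solution of mass $M$ is unbounded. The number $M_c$ in \eqref{Mc} depends only on $p-q$.
\item[(iii)] If $p-q>1$ and $q<1$, finite-time blowup occurs at every mass.
\end{enumerate}
\end{cor}

\begin{rem}
The criterion also detects logarithms. If $D(s)=e^{-s}$ and $S(s)=(\log s)^\alpha$ for large $s$, then all solutions are global exactly when $\alpha\le1$.
\end{rem}

\begin{rem}
Theorem \ref{MT} is false without \eqref{R}. Let $D(s)=(1+s)^{-2}$ and $1/S(s)=1/s+\beta(s)$. Here $\beta\ge0$ is smooth and integrable, vanishes on $[0,1]$, and has narrow peaks such that $\int_k^{2k}\beta^2ds\ge k^4$ for $k=2^i$, $i\ge1$. Then $I_1+I_2<\infty$. However, $d(2k)\ge c/k$ and $\int_k^{2k}D/S^2\,ds\ge ck^2$ for these $k$. So $\tau(2^i)\to\infty$ in Corollary \ref{cor;time}, and all solutions are global.
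\end{rem}

The theorem follows from the three propositions below.

\subsection{Global solutions under the Osgood condition}
If the equation for $v$ were elliptic, $\max u$ would be a subsolution of $\gamma'=\gamma S(\gamma)$. In \eqref{P} there is the additional term $-S(u)v_t$. We cancel it by letting the barrier depend on $v$.

\begin{prop}\label{prop;osgood}
If $|S'|\le N$ on $[0,\infty)$ and $I_2=\infty$, then every solution of \eqref{P} is global.
\end{prop}
\begin{pr}{Proposition \ref{prop;osgood}}
Let $\gamma'=3\gamma S(\gamma)$ with $\gamma(0)\ge k_0+1$ large. Since $I_2=\infty$, $\gamma$ exists for all $t\ge0$. We show that $u\le\gamma(t)$. By continuity it suffices to do so on any $[0,t^*]\subset[0,\Tm)$ on which $u\le2\gamma(t)$. There $|\dx v|\le B(t):=K\log(2\gamma(t))$ by Lemma \ref{lem;v}.

As $S(s)\le Ns$, the function $\Lambda(s):=\int_1^sd\sigma/S(\sigma)$ maps $(0,\infty)$ onto $\R$. Define $\kappa(t,x)$ by $\Lambda(\kappa)=\Lambda(\gamma)-v$. Both $\log s$ and $\log S(s)$ are $N$-Lipschitz functions of $\Lambda(s)$. So, with $\beta:=e^{NK}$,
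\[
\gamma/\beta\le\kappa\le\gamma,\qquad S(\gamma)/\beta\le S(\kappa)\le\beta S(\gamma).
\]
We have $\dx\kappa=-S(\kappa)\dx v$ and $\kappa_t=S(\kappa)(3\gamma-v_t)$. If $\gamma(0)$ is so large that $\gamma\ge NB^2$, this gives
\begin{equation}\label{kappa}
\begin{split}
\kappa_t+\dx(S(\kappa)\dx v)&=S(\kappa)\big(3\gamma+v-u-S'(\kappa)|\dx v|^2\big)\\
&\ge\beta^{-1}S(\gamma)(\gamma-NB^2).
\end{split}
\end{equation}
Let $L(t):=\beta S(\gamma)B$, so that $|\dx\kappa|\le L\le\beta N\gamma B$ and $L'\le6N\gamma L$. Consider
\[
Z(t,x,y):=\int_x^y(u-\kappa)\,d\xi+\frac L2r^2,\qquad 0\le r:=y-x\le\gamma(t)^{-1/2}.
\]
For $r=\gamma^{-1/2}$ we have $Z\le2M-\gamma^{1/2}/\beta+\beta NB$. For $t=0$ we have $Z\le r(k_0-\gamma/\beta+\beta N\gamma^{1/2}B)$. Both bounds are nonpositive if $\gamma(0)$ is large.

Suppose that $Z$ has a positive maximum over $t\le t^*$. At this point $u=\kappa-Lr$ at both $x$ and $y$, and
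\[
\dx u(t,y)\le\dx\kappa(t,y)-L\le0,\qquad \dx u(t,x)\ge\dx\kappa(t,x)+L\ge0.
\]
Thus $[D(u)\dx u]_x^y\le0$, whatever $D$ is. Using \eqref{kappa} we obtain
\begin{align*}
0\le Z_t&\le-\big[(S(u)-S(\kappa))\dx v\big]_x^y-\int_x^y\big(\kappa_t+\dx(S(\kappa)\dx v)\big)d\xi+\frac{L'}2r^2\\
&\le rS(\gamma)\Big(2N\beta B^2-\frac{\gamma-NB^2}\beta+3N\beta B\gamma^{1/2}\Big).
\end{align*}
The right-hand side is negative if $\gamma(0)$ is large, independently of $t^*$. Hence $Z\le0$. Dividing by $r\to0$ gives $u\le\kappa\le\gamma$.
\end{pr}

\subsection{Blowup for at most linear sensitivity}
We compare the mass function $U(t,x):=\int_0^xu\,d\xi$ with a collapsing subsolution, as in the parabolic-elliptic argument of \cite{JL}. The following lemma makes this possible in the fully parabolic case.

\begin{lem}\label{lem;U}
Let $I_1<\infty$, $S(s)\le Ns$ and $M>0$. There is $C_*>0$ with the following property. Let $u_0\ge M/4$ have mass $M$ and be smooth on $\T$, and let $-v_0''+v_0=u_0$ on $\T$. Then there is a continuous $g\ge0$ on $[0,\Tm)$ such that
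\begin{equation}\label{super}
\mathcal P[U]:=U_t+Ng(t)x\,\dx U-D(\dx U)\dxx U-S(\dx U)U\ge0
\end{equation}
and, for $t<\min\{1,\Tm\}$,
\begin{equation}\label{small}
\int_0^tg\,ds+\int_0^t\!\!\io|U_t|\,dx\,ds\le C_*\sqrt t.
\end{equation}
\end{lem}
\begin{pr}{Lemma \ref{lem;U}}
Let $V:=\int_0^xv\,d\xi$ and $g(t):=\sup_{0<x\le1}|V+V_t|/x$. Then $U_t=j$ and $-\dx v=U-V-V_t\ge U-gx$, which gives \eqref{super}. Since $\mathcal L(u_0,v_0)\le G(M/4)$, \eqref{Lyap} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{flux}
\int_0^t\!\!\io|j|\,dx\,ds\le(NMt)^{1/2}\big(G(M/4)+M^2\big)^{1/2}.
\end{equation}
Next, $0\le V\le Kx$, where $K$ depends only on $M$ because $\|v_0\|_{W^{1,\infty}}\le CM$.

The function $z:=V_t$ solves $z_t=\dxx z-z+j$. It vanishes at $t=0$ and at $x=0$, and also at $x=1$ because $\io v\,dx\equiv M$. The Dirichlet heat kernel of $(0,1)$ is dominated by that of the half-line, which satisfies
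\[
\frac{\Gamma_s(x-y)-\Gamma_s(x+y)}x\le\Gamma_s(x-y)\min\Big\{\frac1x,\frac ys\Big\}\le C\min\Big\{\frac1{y\sqrt s},\frac y{s^{3/2}}\Big\}.
\]
For the last step, treat $x\ge y/2$ and $x<y/2$ separately. The last minimum has integral $4$ over $s\in(0,\infty)$ for every $y>0$. So Duhamel's formula gives
\[
\int_0^t\sup_{0<x\le1}\frac{|z(s,x)|}x\,ds\le C\int_0^t\!\!\io|j|\,dx\,ds.
\]
Together with \eqref{flux}, this proves \eqref{small}.
\end{pr}

\begin{prop}\label{prop;sub}
Assume that $I_1+I_2<\infty$, $S(s)\le Ns$, and $S$ is nondecreasing for large $s$. Then for every $M>0$ some solution of mass $M$ has $\Tm<\infty$.
\end{prop}
\begin{pr}{Proposition \ref{prop;sub}}
We first fix the parameters. Let $\eps:=M/8$. Choose $\delta\in(0,1)$, and then $T\in(0,1)$, such that
\[
\frac{Q(\eps\delta)}\eps\le\frac M8,\quad f(\eps\delta)\ge1,\qquad NC_*\sqrt T\le\frac14,\quad\frac{2C_*\sqrt T}\delta\le\frac M8.
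\]
Put $\chi(k):=\max_{1\le s\le k}s/S(s)$. For large $s$, monotonicity gives $s/S(s)\le2\int_{s/2}^sd\sigma/S$. So $\chi(k)\le C+2\int_1^kd\sigma/S$, and $\int_1^\infty\chi(k)k^{-2}dk\le C+2I_2<\infty$. Hence the solution of
\[
\ell'=-\frac{\eps}{\chi(M/\ell)},\qquad\ell(0)=\ell_0,
\]
reaches zero at the time $T_0=8\int_{M/\ell_0}^\infty\chi(k)k^{-2}dk$. We take $\ell_0\le\delta/2$ so small that $T_0\le T$ and that $k_1:=M/(4\ell_0)$ satisfies
\[
k_1\ge1,\qquad G(k_1)\le\eps M/2,\qquad H(k_1)<\eps\delta/2.
\]
Finally, we choose data as in Lemma \ref{lem;U}, with $u_0$ nonincreasing on $[0,1]$ and $U(0,\ell_0)\ge3M/4$. Suppose that $\Tm>T_0$.

For $t<T_0$ let $m(t):=M/2-NM\int_0^tg\,ds\in[M/4,M/2]$. Define $C^1$ functions $\gamma(t)$ and $x_1(t)$ by
\[
\gamma\ell=m+G(\gamma)/\eps,\qquad x_1:=\ell+H(\gamma)/\eps.
\]
Then $k_1\le M/(4\ell)\le\gamma\le M/\ell$ and $\ell<x_1<\delta$. Our subsolution is
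\[
\uU(t,x):=\begin{cases}\gamma x,&0\le x\le x_1,\\ m+Q(\eps(x-\ell))/\eps,&x_1\le x\le\delta.\end{cases}
\]
At $x_1$ both branches have the value $\gamma x_1$ and the slope $\gamma$. So $\uU$ is $C^1$ in $(t,x)$ and concave in $x$. Its slope $k:=\dx\uU$ satisfies
\[
1\le k\le M/\ell,\qquad xk\le\uU\le5M/8.
\]
For $x\ge x_1$ we have $H(k)=\eps(x-\ell)$, hence $D(k)\dxx\uU=-\eps S(k)$. Moreover,
\[
\uU_t+Ngxk=Ng(xk-M)-k\ell'\le\eps S(k).
\]
As $\uU\ge m\ge2\eps$, it follows that $\mathcal P[\uU]\le0$ for $x\ge x_1$. On $[0,x_1]$ the expression $\uU_t+Ngxk-S(k)\uU$ is a multiple of $x$, and we have just seen that it is nonpositive at $x_1$. So $\mathcal P[\uU]\le0$ there too.

We next check that $\uU\le U$ on the parabolic boundary. Both functions vanish at $x=0$. At $t=0$, the function $U$ is concave with $U(0,\ell_0)\ge3M/4$, while $\uU\le5M/8$ is linear on $[0,\ell_0]$. At $x=\delta$, \eqref{small} gives
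\[
U(t,\delta)\ge\frac2\delta\int_{\delta/2}^\delta U(t,x)\,dx\ge\frac{3M}4-\frac{2C_*\sqrt T}\delta\ge\frac{5M}8.
\]
Fix $t^*<T_0$ and $A>\max_{[0,M/\ell(t^*)]}S$, and let $Z:=\uU-U$. At a positive maximum of $e^{-At}Z$ on $[0,t^*]\times[0,\delta]$ we would have $Z_t\ge AZ$, $\dx U=k$ and $\dxx U\ge\dxx\uU$, with one-sided derivatives at $x_1$. Then $\mathcal P[\uU]\le0\le\mathcal P[U]$ would give $Z_t\le S(k)Z<AZ$. Hence $\uU\le U$ for $t<T_0$.

In particular, $u(t,0)\ge\gamma(t)\to\infty$ as $t\to T_0$. This contradicts $\Tm>T_0$.
\end{pr}

\subsection{Blowup for superlinear sensitivity}
For superlinear $S$ the estimate \eqref{flux} is unavailable. We use instead data which almost minimize a truncated Lyapunov functional.

\begin{prop}\label{prop;super}
Assume that $I_1<\infty$ and $S(s)/s\to\infty$ as $s\to\infty$. Then for every $M>0$ some solution of mass $M$ has $\Tm<\infty$.
\end{prop}
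\begin{pr}{Proposition \ref{prop;super}}
Fix $R$ so large that $\eta:=\Pi(R)$ satisfies
\begin{equation}\label{eta}
4\eta<M^2(\coth1-1).
\end{equation}
Let $G_R$ be the $C^1$ function which equals $G$ on $[R,\infty)$ and is affine on $[0,R]$. Then $0\le G_R\le\eta$ and
\[
\Pi_R(s):=G_R(s)-sG_R'(s)=\Pi(\max\{s,R\})\in[0,\eta].
\]
Let $\mathcal L_R$ be $\mathcal L$ with $G_R$ in place of $G$, and let $E_R\ge-M^2$ be its infimum over all initial data of mass $M$. Taking $v=M\cosh(1-x)/\sinh1$ and concentrating $u$ at $0$, we find
\begin{equation}\label{upper}
E_R\le\eta-\frac{M^2}2\coth1.
\end{equation}

Along solutions,
\[
\frac d{dt}\mathcal L_R=-\mathcal D_R+\int_{\{u\le R\}}j\,\dx v\,dx,\qquad\mathcal D_R:=\io|v_t|^2dx+\int_{\{u>R\}}\frac{j^2}{S(u)}\,dx.
\]
With the bounded function $b(s):=\int_{\min\{s,R\}}^RD\,d\sigma\ge0$ we have
\[
\int_{\{u\le R\}}j\,\dx v\,dx\le-\io\dx b(u)\,\dx v\,dx=\io b(u)(v_t+v-u)\,dx.
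\]
Since $\bar v(t)\le\max\{M,\bar v_0\}$, we obtain $\frac d{dt}\mathcal L_R+\frac12\mathcal D_R\le C(1+\bar v_0)$.

Suppose that all solutions of mass $M$ are global. Take data with $\mathcal L_R\le E_R+1/n$. Their second components are bounded in $H^1$. Integrating the last inequality, we find a time in $(0,1/n)$ at which the corresponding solution, denoted by $(u_n,v_n)$, satisfies
\begin{equation}\label{seq}
\mathcal L_R(u_n,v_n)\le E_R+C/n,\qquad\mathcal D_R\le C.
\end{equation}
By \eqref{vx}, $v_n$ is bounded in $W^{1,\infty}$. So the functions
\[
\Theta_n:=\tfrac12|\dx v_n|^2-\tfrac12v_n^2-\Pi_R(u_n)
\]
are uniformly bounded. Omitting the index, we compute
\[
\dx\Theta=v_t\,\dx v-\mathbf 1_{\{u\le R\}}u\,\dx v+\mathbf 1_{\{u>R\}}\frac{uj}{S(u)}.
\]
For each $\eps>0$ we have $s^2/S(s)\le\eps s+C_\eps$ on $[R,\infty)$. Thus \eqref{seq} gives, for every interval $I\subset(0,1)$,
\[
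\int_I|\dx\Theta_n|\,dx\le C|I|^{1/2}+C(\eps M+C_\eps|I|)^{1/2}.
\]
So the $\Theta_n$ are equicontinuous, and a subsequence converges uniformly to some $\Theta_\infty$.

We claim that $\Theta_\infty$ is constant. Let $\psi$ be smooth with $\io\psi\,dx=0$. For small $|\theta|$ put $a:=1+\theta\psi$ and $\Phi(x):=\int_0^xa\,d\xi$. Define data of mass $M$ by $\hat u_n\circ\Phi=u_n/a$ and $\hat v_n\circ\Phi=v_n$. Then
\begin{align*}
E_R\le\mathcal L_R(\hat u_n,\hat v_n)&=\io\Big(aG_R\Big(\frac{u_n}a\Big)-u_nv_n+\frac{|\dx v_n|^2}{2a}+\frac{av_n^2}2\Big)dx\\
&=\mathcal L_R(u_n,v_n)-\theta\io\Theta_n\psi\,dx+o(\theta).
\end{align*}
The remainder is uniform in $n$, because $\partial_a(aG_R(s/a))=\Pi_R(s/a)\to\Pi_R(s)$ uniformly in $s$ as $a\to1$. Letting $n\to\infty$ and then $\theta\to0^\pm$ gives $\io\Theta_\infty\psi\,dx=0$, as claimed.

Now compare the values of $\Theta_n$ at a maximum point and a minimum point of $v_n$. At both $\dx v_n=0$, so $\frac12(\max v_n)^2\le\frac12(\min v_n)^2+\eta+o(1)$. Therefore
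\[
\mathcal L_R(u_n,v_n)\ge\frac12(\min v_n)^2-M\max v_n\ge-\frac{M^2}2-\eta-o(1).
\]
Thus $E_R\ge-M^2/2-\eta$, which contradicts \eqref{eta} and \eqref{upper}.
\end{pr}

\begin{pr}{Theorem \ref{MT}}
If $I_1=\infty$, we use Theorem \ref{thm;bdd}. If $I_2=\infty$, then $S(s)/s$ does not tend to infinity. So $S'$ is bounded by \eqref{R}, and Proposition \ref{prop;osgood} applies.

Let $I_1+I_2<\infty$. The first alternative in \eqref{R} is covered by Proposition \ref{prop;super}. In the second, $I_2<\infty$ forces $S$ to be nondecreasing for large $s$, and Proposition \ref{prop;sub} applies.
\end{pr}

\end{document}
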